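# Counting the eigenvalues of canonical systems of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every canonical system $Jy'=zHy$ of any dimension $d$, regular or singular, we prove
$$N(r)\le n(r)\le d\,\big(N(28dr)+1\big)\qquad(r>0).$$
Here $n(r)$ counts the spectrum in $(-r,r)$, and $N(r)$ is the maximal number of disjoint intervals satisfying an explicit inequality between integrals of $H$. Both factors of order $d$ are necessary. We deduce, in all dimensions, a criterion for discreteness of the spectrum, a criterion for the resolvent to lie in any given operator ideal, and a formula for the order of the monodromy matrix. The main tool is a Hardy inequality with two arbitrary matrix weights.

## 1. Introduction

Let $J\in\mathbb C^{d\times d}$ satisfy $J^*=-J=J^{-1}$. Let $H\ge0$ be a locally integrable $d\times d$ matrix function on $(a,b)$, where $-\infty\le a<b\le\infty$. We study
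$$Jy'=zHy. \tag{1}$$
The space $L^2(H)$ has norm $\|f\|^2=\int f^*Hf$. Let $T_0$ be the symmetric relation consisting of the pairs $(f,g)\in L^2(H)^2$ for which $f$ has a compactly supported, absolutely continuous representative with $Jf'=Hg$.

A *realization* is a self-adjoint relation $T\supseteq T_0$ in $L^2(H)$. Realizations exist, for example, if $J$ and $H$ are real or if $H$ is integrable. Fix one. Let $n(r)\in\{0,1,\dots,\infty\}$ be the dimension of the spectral subspace of its operator part for $(-r,r)$.

For a definite system of size $2k$ with one regular and one limit point endpoint, the Weyl function is a $k\times k$ Herglotz function. It is meromorphic exactly when the spectrum is discrete, and its poles are then the eigenvalues. Reiffenstein [12] characterized matrix-valued meromorphic Herglotz functions by higher-order interlacing of zeros and poles. Interlacing locates the zeros relative to the poles, but it leaves two basic questions open. Which systems produce a meromorphic function? How many poles does it have?

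### Previous results

For $d=2$ and real $H$, these questions are the subject of the survey [13]. Krein strings were treated by Kac and Krein [8] and Kac [7]. The best general results are the following.

- Romanov and Woracek [16] characterized discreteness, solving a problem posed by de Branges in 1968. They also described the growth of $n(r)$ relative to comparison functions of order greater than $1$.
- Remling and Scarbrough [14] estimated the distance from $0$ to the essential spectrum up to constants.
- Langer, Reiffenstein and Woracek [9] determined a Stieltjes transform of $n$ up to constants. This characterizes resolvents in the Schatten class $\mathfrak S_p$ for $0<p<2$. For integrable $H$ they also estimated the growth of the monodromy matrix by an interval count, up to a factor $\log r$. Romanov [15] had found the order for diagonal $H$.

These results control averages and growth classes of $n$, rather than its value at a given $r$. Their proofs use scalar Hardy operators, a Prüfer angle or a scalar Weyl function. For $d>2$ I know of no general criterion even for discreteness; see [2] for sufficient conditions for block Jacobi matrices.

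### The main theorem

Unless stated otherwise, an *interval* is an open interval with compact closure in $(a,b)$. For an interval $I$ and $w\in\mathbb C^d$, put
$$\Omega(I)=\int_IH,\qquad |w|_I^2=w^*\Omega(I)w,\qquad [w]_I^2=w^*\Omega(I)^{-1}w.$$
If $\Omega(I)$ is singular, the last expression uses the Moore–Penrose inverse $\Omega(I)^+$ when $w\in\operatorname{ran}\Omega(I)$, and equals $+\infty$ otherwise. Define
$$\beta(p,q)=\sup\Big\{|Jw|_{(s,t)}:\ p<s<t<q,\ \ [w]_{(p,s)}^2+[w]_{(t,q)}^2\le1\Big\}.$$
When the matrices involved are invertible, this says
$$\beta(p,q)=\sup_{p<s<t<q}\Big\|\Omega(s,t)^{1/2}\,J\,\big(\Omega(p,s)^{-1}+\Omega(t,q)^{-1}\big)^{-1/2}\Big\|.$$
Let $N(r)\le\infty$ be the supremum of the number of pairwise disjoint intervals $I$ with $\beta(I)>1/r$.

**Theorem A.** *For every system (1), every realization and every $r>0$,*
$$N(r)\le n(r)\le d\,\big(N(28dr)+1\big).$$
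*If $d$ is even and $n(r)\le C(N(cr)+1)$ holds for all systems of size $d$, then $c\ge d$ and $C\ge d/2$.*

There is no assumption of definiteness, of limit point or limit circle behaviour, or of regular growth. To my knowledge a pointwise estimate for general $H$ is new even when $d=2$.

### Consequences

Let $b_k$ be the supremum of $\min_j\beta(I_j)$ over all families of $k$ disjoint intervals.

**Corollary B.** *The spectrum is discrete if and only if $b_k\to0$. In that case the eigenvalues, ordered by modulus and repeated with multiplicity, satisfy*
$$\frac1{28d\,|\lambda_{dk+1}|}\le b_k\le\frac1{|\lambda_k|},$$
*where missing eigenvalues are read as $\infty$. The resolvent lies in a given nonzero proper operator ideal if and only if $\operatorname{diag}(b_k)$ does. In particular, for $0<p<\infty$, it lies in $\mathfrak S_p$ if and only if $\sum b_k^p<\infty$.*

With one regular endpoint, discreteness has a simpler description. Suppose $H$ is integrable near $a$. Let $P$ be the orthogonal projection onto
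$$\mathcal L=\Big\{v\in\mathbb C^d:\int_a^bv^*Hv<\infty\Big\},$$
and put
$$Q=\mathbf 1-P,\qquad \Theta(t)=\int_t^bPHP,\qquad m(t)=\big\|\Omega(a,t)^{1/2}J\,\Theta(t)^{1/2}\big\|.$$
Set $m_\infty=\limsup_{t\to b}m(t)$ if $QJQ=0$, and $m_\infty=\infty$ otherwise.

**Theorem C.** *The distance $e(H)\in[0,\infty]$ from $0$ to the essential spectrum satisfies*
$$\frac1{40\,d\,m_\infty}\le e(H)\le\frac1{m_\infty}.$$
*In particular, the spectrum is discrete if and only if*
$$QJQ=0\qquad\text{and}\qquad\lim_{t\to b}\operatorname{tr}\big(\Omega(a,t)\,J\,\Theta(t)\,J^*\big)=0.$$

For example, let $d=2k$, $J=\begin{pmatrix}0&-\mathbf 1\\ \mathbf 1&0\end{pmatrix}$ and $\mathcal L=\mathbb C^k\oplus0$. In terms of the diagonal blocks of $H$, the criterion is
$$\operatorname{tr}\Big(\int_t^bH_{11}\cdot\int_a^tH_{22}\Big)\to0.$$
For $k=1$ this is the theorem of Romanov and Woracek. For general $k$ it decides when the matrix Weyl function is meromorphic.

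Theorems A and C also cover every system $Jy'+Vy=zHy$ with $V=V^*$ locally integrable. Let $\Phi$ be its matrix solution at a real point $\lambda$, equal to $\mathbf 1$ at some point. The substitution $y=\Phi u$ gives (1) with Hamiltonian $\Phi^*H\Phi$ and parameter $z-\lambda$. Thus the solutions at $\lambda$ estimate the spectral count in $(\lambda-r,\lambda+r)$ and decide whether $\lambda$ is in the essential spectrum.

Next let $H\in L^1(a,b)$. The monodromy matrix $W(z)$ maps $y(a)$ to $y(b)$ for solutions of (1). Put $\sigma(I)=\|\Omega(I)^{1/2}J\Omega(I)^{1/2}\|$, and let $\kappa(r)$ be the maximal number of disjoint intervals with $\sigma(I)>1/r$. In the real $2\times2$ case $\sigma(I)^2=\det\Omega(I)$, which is the quantity used in [9].

**Theorem D.** *If $H\in L^1(a,b)$, the order of the entire function $W$ equals*
$$\limsup_{r\to\infty}\frac{\log^+N(r)}{\log r}=\limsup_{r\to\infty}\frac{\log^+\kappa(r)}{\log r}.$$
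*Moreover, with $S(r)=\int_0^\infty\frac{2r^2N(t)}{t(t^2+r^2)}\,dt$,*
$$\frac1d\,S(r)\le\sum_\pm\log\big(1+\|W(\pm ir)\|\big)\le d(28d)^2S(r)+O(\log r).$$

### The main tool

Let $A$ and $B$ be locally square integrable matrix functions on $(a,b)$, where $A$ has $d$ columns and $B$ has $d$ rows. For compactly supported $g\in L^2$, put
$$Kg(x)=A(x)\int_a^xB(y)g(y)\,dy,\qquad M=\sup_{s<t<u}\Big\|\Big(\int_t^uA^*A\Big)^{1/2}\Big(\int_s^tBB^*\Big)^{1/2}\Big\|.$$

**Theorem E.** *We have $M\le\|K\|_{L^2\to L^2}\le9d\,M$. The constant $9d$ cannot be replaced by any number below $2d$.*

This characterizes $L^2$-boundedness for all such Volterra operators with degenerate kernel. The case $d=1$ is the classical weighted Hardy inequality [11]. Rychkov [17] treated kernels polynomial in $y$ under a doubling condition on a weight. For time-invariant systems, the bound $2dM$ follows from the estimate by Hankel singular values in [6]. The matrix Carleson embedding theorem of Culiuc and Treil [4] is related, but it assumes a testing condition rather than $M<\infty$.

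The definition of $\beta$ is modelled on Maz'ya's capacitary criteria [10]. Counting eigenvalues by subdividing an interval is classical in scalar problems [1, 5]. The new analytic steps are Theorem E and Lemma 2 below.

Section 9 adds a short independent proof of a sharp comparison for $d=2$ that was conjectured in [14].

## 2. Preliminaries

Write $\|g\|_I^2=\int_Ig^*Hg$. We have $[w]_I=\sup\{|\ell^*w|:|\ell|_I\le1\}$, and $\{w:[w]_I\le1\}$ is the image of the unit ball under $\Omega(I)^{1/2}$. The Cauchy–Schwarz inequality and the choice $g=\Omega(I)^+w$ give
$$[w]_I=\min\Big\{\|g\|_I:\int_IHg=w\Big\},\qquad \min\emptyset=\infty. \tag{2}$$
Hence $[w]_I$ decreases as $I$ grows, and
$$[w+w']^2_{(s,u)}\le[w]_{(s,t)}^2+[w']^2_{(t,u)}. \tag{3}$$
By the definition of $\beta$, whenever both brackets are finite,
$$|Jw|_{(s,t)}\le\beta(p,q)\big([w]^2_{(p,s)}+[w]^2_{(t,q)}\big)^{1/2}. \tag{4}$$
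This includes the cases $s=p$ and $t=q$, in which $w=0$.

The function $\beta$ increases with the interval, and $\beta(I)\le\sigma(I)\le\operatorname{tr}\Omega(I)$. It also has the following *shrinking property*: if $\beta(p,q)>\varepsilon$, then $\beta(p',q')>\varepsilon$ for some $p<p'<q'<q$. Indeed, $\Omega(p',s)$ has the same range as $\Omega(p,s)$ when $p'>p$ is close to $p$. Therefore $[w]_{(p',s)}\to[w]_{(p,s)}$, and the same holds at $q$.

The next fact is standard. We include a proof because we do not assume definiteness.

**Lemma 1.** *The deficiency indices of $T_0$ are at most $d$.*

*Proof.* Let $(h,k)\in T_0^*$, and choose a locally absolutely continuous $u$ with $Ju'=Hk$. Suppose $g$ is supported in an interval $I$ and $\int Hg=0$. Then $f(x)=J^{-1}\int_a^xHg$ gives $(f,g)\in T_0$. Integration by parts yields
$$\int h^*Hg=\int k^*Hf=\int u^*Hg.$$
Such $g$ form the orthogonal complement of the constants in $L^2(H|_I)$. So $h-u$ equals a constant in that space.

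The admissible constants form a nonempty affine subspace of $\mathbb C^d$ that decreases as $I$ grows. Hence one constant works for all $I$, and $h$ has a representative with $Jh'=Hk$. For $k=\pm ih$, this equation has a $d$-dimensional solution space. ∎

## 3. The matrix Hardy inequality

We prove the inequalities in Theorem E. Sharpness is shown in Section 8.

The matrix norm in the definition of $M$ is the norm of the block of $K$ from $L^2(s,t)$ to $L^2(t,u)$. Thus $M\le\|K\|$.

For the upper bound, we may restrict to a compact interval $[a,b]$ on which $A,B\in L^2$. By homogeneity it suffices to prove $\|K\|\le9d$ when $M<1$. Put
$$U(t)=\varepsilon\mathbf 1+\int_a^tBB^*,\qquad V(t)=\int_t^bA^*A.$$
For small $\varepsilon>0$ we have $\|V^{1/2}UV^{1/2}\|\le M^2+\varepsilon\|V(a)\|\le1$. That is,
$$V(t)\le U(t)^{-1}\quad\text{for all }t. \tag{5}$$

The difficulty is that $U$ may grow at very different rates in different directions, and these directions may vary. We use an induction on the number of slowly growing directions.

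For $s\le t$ and $1\le m\le d$, define
$$\rho_m(s,t)=\min_E\frac{\det E^*U(t)E}{\det E^*U(s)E},$$
where $E$ ranges over the $d\times m$ matrices of rank $m$. Put $\rho_0=1$. By Cauchy's interlacing theorem, $\rho_m(s,t)$ is the product of the $m$ smallest eigenvalues of $U(s)^{-1/2}U(t)U(s)^{-1/2}$. So $\rho_m$ is continuous, $\rho_m\ge1$, and $\rho_m(s,s)=1$. The definition gives
$$\rho_m(s,u)\ge\rho_m(s,t)\,\rho_m(t,u)\qquad(s\le t\le u). \tag{6}$$

Let $\gamma_m$ be the supremum of the norms of the compressions of $K$ to intervals $(s,t)$ with $\rho_m(s,t)\le2$. Then $\gamma_0=\|K\|$. We shall prove
$$\gamma_d\le1,\qquad\gamma_m\le\gamma_{m+1}+8\quad(0\le m<d), \tag{7}$$
which gives $\|K\|\le8d+1\le9d$.

Fix $I=(s,t)$ with $\rho_m(s,t)\le2$. For an invertible constant matrix $S$, the substitution $(A,B,U)\mapsto(AS^{-1},SB,SUS^*)$ preserves $K$, all $\rho_j$, and (5). We may therefore assume
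$$U(s)=\mathbf 1,\qquad U(t)=\operatorname{diag}(\mu_1,\dots,\mu_d),\qquad 1\le\mu_1\le\dots\le\mu_d,\qquad\mu_1\cdots\mu_m\le2.$$
Let $\Pi$ be the projection onto the first $m$ coordinates, and let $\Pi'=\mathbf 1-\Pi$.

**The slow directions.** Since $\int_IA^*A\le\mathbf 1$ by (5),
$$\iint_{I\times I}\|A(x)\Pi B(y)\|_{\rm HS}^2\,dx\,dy\le\sum_{i\le m}(\mu_i-1)\le\mu_1\cdots\mu_m-1\le1. \tag{8}$$
So this kernel, restricted to any measurable subset of $I\times I$, defines an operator of norm at most $1$. In particular $\gamma_d\le1$. From now on let $m<d$.

**The remaining directions.** We claim that for $s\le p\le q\le t$,
$$\|U(p)^{1/2}\,\Pi'\,U(q)^{-1/2}\|^2\le\frac4{\rho_{m+1}(p,q)}. \tag{9}$$
Fix $\ell\notin\operatorname{ran}\Pi$. Let $\delta_x$ be the distance from $\ell$ to $\operatorname{ran}\Pi$ in the inner product given by $U(x)$. Let $\Delta_x\in[1,2]$ be the determinant of the upper left $m\times m$ block of $U(x)$. The Gram determinant of $e_1,\dots,e_m,\ell$ in this inner product is $\Delta_x\delta_x^2$. The definition of $\rho_{m+1}$ therefore gives
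$$\rho_{m+1}(p,q)\,\delta_p^2\le2\delta_q^2\le2\,\ell^*U(q)\ell. \tag{10}$$

Write $U(p)=\begin{pmatrix}X&Y\\Y^*&Z\end{pmatrix}$ with $X$ of size $m$. Since $U(p)\ge\mathbf 1$ and $X\le2\cdot\mathbf 1$, we have $\begin{pmatrix}X/2&Y\\Y^*&Z\end{pmatrix}\ge0$. Thus $Y^*X^{-1}Y\le Z/2$, and the Schur complement $Z-Y^*X^{-1}Y$ is at least $Z/2$. This means that
$$(\Pi'\ell)^*U(p)(\Pi'\ell)\le2\delta_p^2,$$
which also holds trivially for $m=0$. Together with (10), it proves (9).

**Subdivision.** Choose $s=t_0<\dots<t_L=t$ such that $\rho_{m+1}(t_{j-1},t_j)$ equals $2$ for $j<L$ and is at most $2$ for $j=L$. This is possible by continuity, and the construction terminates by (6). Put $I_j=(t_{j-1},t_j)$. The compression of $K$ to $I$ is a sum of three operators.

1. The diagonal blocks, on the sets $I_j\times I_j$, form an operator of norm at most $\gamma_{m+1}$.
2. The kernel $A(x)\Pi B(y)$ on $\bigcup_{k>j}I_k\times I_j$ has norm at most $1$, by (8).
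3. The third operator has kernel $A(x)\Pi'B(y)$ on the same set. By (5), (6) and (9), its block on $I_k\times I_j$ has norm at most
$$\|U(t_{k-1})^{-1/2}\,\Pi'\,U(t_j)^{1/2}\|\le2\cdot2^{-(k-j-1)/2}.$$

Blocks with the same value of $k-j$ have orthogonal domains and orthogonal ranges. Hence the third operator has norm at most $2/(1-2^{-1/2})<7$. This proves (7). ∎

By reflection, the corresponding inequality holds with $\int_x^b$ in place of $\int_a^x$.

## 4. Functions vanishing at both ends of an interval

**Lemma 2.** *Let $I=(p,q)$. If $Jf'=Hg$ on $I$ and $f(p)=f(q)=0$, then*
$$\|f\|_I\le28\,d\,\beta(I)\,\|g\|_I.$$

*Proof.* Put $\beta=\beta(I)$ and $F=Jf$, so that $F'=Hg$ and $f=-JF$. Since $\operatorname{tr}(\Omega(I)^+\Omega(I))\le d$, we can cut $I$ into $2d$ pieces $(s,t)$ with $\operatorname{tr}(\Omega(I)^+\Omega(s,t))\le\frac12$. Each piece satisfies $\Omega(s,t)\le\frac12\Omega(I)$.

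Fix a piece and put
$$S=\Omega(p,s)+\Omega(t,q),\qquad L=\Omega(p,s)S^+,\qquad R=\Omega(t,q)S^+.$$
Then $S\ge\Omega(s,t)$. If $[v]_{(s,t)}<\infty$, it follows that $v\in\operatorname{ran}S$, so $v=Lv+Rv$. Moreover,
$$[Lv]_{(p,s)}^2+[Rv]^2_{(t,q)}=v^*S^+v\le[v]^2_{(s,t)}. \tag{11}$$
Take $v=\int_s^tHg$ and put $c=F(s)+Lv=F(t)-Rv$. For $s<x<t$,
$$F(x)=c+R\int_s^xHg-L\int_x^tHg. \tag{12}$$
We estimate the three terms after multiplying by $J$.

Since $F(p)=F(q)=0$, formula (2) gives
$$[c]_{(p,s)}\le\|g\|_{(p,s)}+[Lv]_{(p,s)},\qquad [c]_{(t,q)}\le\|g\|_{(t,q)}+[Rv]_{(t,q)}.$$
By (4), (11) and the triangle inequality in $\mathbb R^2$,
$$|Jc|_{(s,t)}\le\beta\big(\|g\|_I+\|g\|_{(s,t)}\big).$$

For the second term, apply Theorem E on $(s,t)$ with $A=H^{1/2}JR$ and $B=H^{1/2}$. Here
$$M=\sup\big\{|JRu|_{(x,t)}:\ s<x<t,\ [u]_{(s,x)}\le1\big\}.$$
For such $u$ we have $Ru=u-Lu$. Hence (3) and (11) give
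$$[Ru]^2_{(p,x)}+[Ru]^2_{(t,q)}\le1+[Lu]^2_{(p,s)}+[Ru]^2_{(t,q)}\le2.$$
By (4), $M\le\sqrt2\,\beta$. So the second term contributes at most $9\sqrt2\,d\beta\|g\|_{(s,t)}$.

The third term is symmetric. If $[u]_{(x,t)}\le1$, then $[Lu]^2_{(p,s)}+[Lu]^2_{(x,q)}\le2$, and so $|JLu|_{(s,x)}\le\sqrt2\,\beta$. The reflected form of Theorem E gives the same bound.

Altogether,
$$\|f\|_{(s,t)}\le\beta\|g\|_I+(1+18\sqrt2\,d)\,\beta\|g\|_{(s,t)}.$$
Take the $\ell^2$ norm over the $2d$ pieces, and use $\sqrt{2d}+1+18\sqrt2\,d\le28d$. ∎

## 5. The counting estimate

We prove the inequalities in Theorem A. Fix $r>0$ and consider the form $\mathfrak q(f,g)=\|g\|^2-r^2\|f\|^2$. For a relation $T'$, let $\nu(T')$ be the supremum of the dimensions of finite-dimensional subspaces of $T'$ on which $\mathfrak q$ is negative definite.

The spectral theorem gives $\nu(T)=n(r)$. Continuity of $\mathfrak q$ gives $\nu(\overline{T_0})=\nu(T_0)$. By Lemma 1, $\overline{T_0}$ has codimension at most $d$ in $T$. Therefore
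$$\nu(T_0)\le n(r)\le\nu(T_0)+d. \tag{13}$$

**Lower bound.** Suppose $\beta(p,q)>1/r$. Choose $s,t,w$ as in the definition of $\beta$, with $|Jw|_{(s,t)}>1/r$. Let $g$ equal $\Omega(p,s)^+w$ on $(p,s)$, equal $-\Omega(t,q)^+w$ on $(t,q)$, and vanish elsewhere.

Then $f(x)=J^{-1}\int_a^xHg$ is supported in $[p,q]$ and equals $-Jw$ on $(s,t)$. Thus $(f,g)\in T_0$ and $\|g\|\le1<r\|f\|$. Pairs built on disjoint intervals are $\mathfrak q$-orthogonal. Hence $\nu(T_0)\ge N(r)$.

**Upper bound.** We may assume $k=N(28dr)<\infty$. Call an interval $I$ *heavy* if $\beta(I)>1/(28dr)$. Put $c_0=a$ and define
$$c_{j+1}=\inf\{q:\ (p,q)\text{ is heavy for some }p\ge c_j\},$$
as long as this set is nonempty. By the shrinking property, $(c_j,c_{j+1})$ contains no heavy interval.

Suppose $c_{k+1}$ were defined. By shrinking, there is a heavy interval $(p_{k+1},q_{k+1})$ with $p_{k+1}>c_k$. The definition of $c_k$ and shrinking then give a heavy interval $(p_k,q_k)$ with $c_{k-1}<p_k<q_k<p_{k+1}$. Continuing backwards produces $k+1$ disjoint heavy intervals, which is impossible.

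So the process stops at some $c_l$ with $l\le k$. The $c_j$ increase strictly, since a repetition would make the process infinite. No component of $(a,b)\setminus\{c_1,\dots,c_l\}$ contains a heavy interval.

Take a finite-dimensional subspace of $T_0$ of dimension greater than $dk$. Choose compactly supported absolutely continuous representatives on a basis, and extend this choice linearly. The subspace contains a nonzero pair $(f,g)$ with $f(c_1)=\dots=f(c_l)=0$.

Apply Lemma 2 in each component, truncating the outer components to intervals at whose ends $f$ vanishes and outside which it is zero. Summing gives $r\|f\|\le\|g\|$. Thus $\nu(T_0)\le dk$, and (13) completes the proof. ∎

**Proof of Corollary B.** We have $N(r)\ge k$ if and only if $b_k>1/r$. So $b_k\to0$ exactly when $N$, and hence $n$, is finite everywhere. In that case $n(r)\ge k$ if and only if $|\lambda_k|<r$.

By Theorem A, $N(r)\ge k$ implies $n(r)\ge k$, and $n(r)\ge dk+1$ implies $N(28dr)\ge k$. These are the two stated inequalities.

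The assertion about ideals follows from Calkin's correspondence [3]. The decreasing null sequences belonging to a nonzero proper ideal are stable under domination, scalar multiples, changing finitely many terms, and repeating each term $d$ times. ∎

## 6. Proof of Theorem C

Put $\beta_\infty=\lim_{p\to b}\sup_{q>p}\beta(p,q)$. If $\beta_\infty>1/r$, then $N(r)=\infty$. If $\beta_\infty<1/r$, some tail $(c,b)$ contains no interval with $\beta>1/r$. Since $\beta(I)\le\operatorname{tr}\Omega(I)$, we then have $N(r)\le r\operatorname{tr}\Omega(a,c)+1$.

Now $e(H)=\sup\{r\ge0:n(r)<\infty\}$, so Theorem A gives
$$\frac1{28d\,\beta_\infty}\le e(H)\le\frac1{\beta_\infty}.$$
As $28\sqrt2<40$, it remains to prove $m_\infty\le\beta_\infty\le\sqrt2\,m_\infty$.

**Proof that $\beta_\infty\le\sqrt2\,m_\infty$.** We may assume $QJQ=0$, which means $J=JP+PJ-PJP$. Suppose $[w]_{(p,s)}^2+[w]_{(t,q)}^2\le1$. Using $P\Omega(x,y)P\le\Theta(x)$, we obtain
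$$|JPw|_{(s,t)}\le m(t)[w]_{(t,q)},\qquad |PJw|_{(s,t)}\le m(s)[w]_{(p,s)},\qquad|PJPw|_{(s,t)}\le\|\Theta(p)\|.$$
Hence $\beta(p,q)\le\sqrt2\sup_{x>p}m(x)+\|\Theta(p)\|$. The last term tends to $0$ as $p\to b$.

**Proof that $m_\infty\le\beta_\infty$.** We first show that
$$\lim_{q\to b}\,[u]_{(t,q)}=0\qquad(u\in\mathcal L^\perp,\ a<t<b). \tag{14}$$
For $q$ near $b$, the kernel of $\Omega(t,q)$ is constant and contained in $\mathcal L$. So its range is constant and contains $\mathcal L^\perp$. For these $q$, the matrices $\Omega(t,q)^+$ decrease to a limit $Z\ge0$. From $Z\le\Omega(t,q)^+$ we get $Z\Omega(t,q)Z\le Z$. Thus $\operatorname{ran}Z\subseteq\mathcal L$, so $Zu=0$. This proves (14).

Now let $\beta_\infty<\varepsilon<\infty$. Choose $p$ with $\beta(p,q)\le\varepsilon$ for all $q$. Choose $s>p$ such that $\mathcal R=\operatorname{ran}\Omega(p,s)$ is maximal. Then $\mathcal L^\perp\subseteq\mathcal R$, and $[v]_{(p,s)}\le C|v|$ on $\mathcal R$ for some constant $C$.

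For $u\in\mathcal L^\perp$, (4) and (14) give $|Ju|_{(s,t)}\le\varepsilon C|u|$ for every $t>s$. Hence $Ju\in\mathcal L$, and so $QJQ=0$.

Next let $s<t<q_0<b$ and $[w]_{(t,q_0)}\le1$. The vector $v=Pw=w-Qw$ lies in $\mathcal R$ and satisfies $|v|\le\|\Theta(t)\|^{1/2}$. By (14), $\lim_{q\to b}[v]_{(t,q)}\le1$. Applying (4) on $(s,t)$ and the trivial estimate on $(a,s)$, we find
$$|JPw|_{(a,t)}\le\varepsilon+\big(\varepsilon C+\|\Omega(a,s)\|^{1/2}\big)\|\Theta(t)\|^{1/2}.$$
The supremum of the left side over $w$ and $q_0$ is $m(t)$. Letting $t\to b$ gives $m_\infty\le\varepsilon$.

Finally, the trace in Theorem C lies between $m(t)^2$ and $d\,m(t)^2$. ∎

## 7. Proof of Theorem D

In this section, unnamed constants may depend on $H$. Define
$$Gg(x)=\tfrac12J^{-1}\int_a^b\operatorname{sgn}(x-y)H(y)g(y)\,dy.$$
This is a self-adjoint Hilbert–Schmidt operator on $L^2(H)$. We use the realization $T=\{(Gg,g):g\in L^2(H)\}$.

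**Step 1: a characteristic function.** Every solution of (1) satisfies
$$y=\tfrac12u+zGy,\qquad u=y(a)+y(b)=(W(z)+\mathbf 1)y(a). \tag{15}$$
If $u=0$ and $\|y\|=0$, then (15) forces $y\equiv0$. It follows that the multiplicity of an eigenvalue $\lambda$ of $T$ is $\dim\ker(W(\lambda)+\mathbf 1)$.

For nonreal $z$ we have $\|(1-zG)^{-1}\|\le|z|/|\operatorname{Im}z|$. This bounds $\|y\|$ in terms of $u$. Evaluating (15) at $a$ then gives
$$\|(W(z)+\mathbf 1)^{-1}\|\le C\big(1+|z|^2/|\operatorname{Im}z|\big). \tag{16}$$
So $(W+\mathbf 1)^{-1}$ has only real, simple poles. By the local Smith form, the zeros of $D=\det(W+\mathbf 1)$ are exactly the eigenvalues $\lambda_j$, with their multiplicities. Also $D(0)=2^d$, and $W$ has exponential type by Gronwall's inequality.

Singular values give
$$\|W+\mathbf 1\|\le|D|\,\|(W+\mathbf 1)^{-1}\|^{d-1},\qquad 1\le|D|\,\|(W+\mathbf 1)^{-1}\|^d.$$
Hence, on each nonreal ray, (16) yields
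$$\tfrac1d\log|D(z)|\le\log(1+\|W(z)\|)\le\log|D(z)|+O(\log|z|). \tag{17}$$

**Step 2: growth on the imaginary axis.** By Hadamard's factorization theorem,
$$\log|D(ir)D(-ir)|=d\log4+\sum_j\log\Big(1+\frac{r^2}{\lambda_j^2}\Big)=d\log4+\int_0^\infty\frac{2r^2n(t)}{t(t^2+r^2)}\,dt.$$
The function $n$ vanishes near $0$. By Theorem A, the integral therefore lies between $S(r)$ and $d\,S(28dr)+O(\log r)$. Since $S(cr)\le c^2S(r)$ for $c\ge1$, the stated estimate follows from (17).

**Step 3: the order.** Let $\rho=\limsup\log^+N(r)/\log r$. By Theorem A, $\rho$ is the convergence exponent of the zeros of $D$. So $\rho\le\operatorname{ord}W\le1$.

Suppose $\rho<\rho'<1$. Then $D(z)=2^de^{\alpha z}\prod(1-z/\lambda_j)$, where the product has order $\rho$. By (17), $D$ cannot decay exponentially on a nonreal ray, so $\alpha=0$. Hence $\log^+\|W(z)\|=O(|z|^{\rho'})$ on the rays $\arg z=\pm\pi/4,\pm3\pi/4$. The Phragmén–Lindelöf principle extends this bound to the four sectors between them. Thus $\operatorname{ord}W=\rho$.

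**Step 4: comparison with $\kappa$.** Since $\beta\le\sigma$, we have $N\le\kappa$. It remains to prove that, for large $r$,
$$\kappa(r)\le C\,(n(4r)+1)\log r. \tag{18}$$
For $0<\delta\le1$, put $H_\delta=H+\delta(\operatorname{tr}H)\mathbf 1$, and mark the associated objects with $\delta$. The operator $G$ has the same nonzero eigenvalues as the operator on unweighted $L^2$ with kernel
$$\tfrac12\operatorname{sgn}(x-y)H(x)^{1/2}J^{-1}H(y)^{1/2}.$$
Since $\|H_\delta^{1/2}-H^{1/2}\|\le(\delta\operatorname{tr}H)^{1/2}$, replacing $H$ by $H_\delta$ changes this operator by at most $C_1\sqrt\delta$ in norm. Take $\delta=(4C_1r)^{-2}$. The min–max principle for singular values gives $n_\delta(2r)\le n(4r)$.

Let $I_1,\dots,I_L$ be disjoint intervals, ordered from left to right, with $\sigma(I_j)>1/r$. The matrices $\Omega_j=\int_{I_j}H_\delta$ satisfy $\Omega_j\ge(\delta/r)\mathbf 1$ and $\sum_j\Omega_j\le C\mathbf 1$. So adding $\Omega_j$ to $\sum_{i<j}\Omega_i$ more than doubles the determinant for only $O(\log r)$ indices $j$. The same holds for sums taken from the right.

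Take $L=\lceil C_2\log r\rceil$ with $C_2$ large. Then for some $1<j<L$, neither determinant more than doubles. For $X>0$ and $Y\ge0$, the inequality $\det(X+Y)\le2\det X$ implies $Y\le X$. Therefore
$$\Omega_j\le\sum_{i<j}\Omega_i,\qquad\Omega_j\le\sum_{i>j}\Omega_i.$$
Let $I$ be the convex hull of $I_1,\dots,I_L$. Choosing $(s,t)=I_j$ in the definition of $\beta_\delta(I)$ gives
$$\beta_\delta(I)\ge\sigma_\delta(I_j)/\sqrt2\ge\sigma(I_j)/\sqrt2>1/(2r).$$
Group a family of $\kappa(r)$ intervals into consecutive blocks of length $L$. We obtain
$$\lfloor\kappa(r)/L\rfloor\le N_\delta(2r)\le n_\delta(2r)\le n(4r),$$
which proves (18). ∎

## 8. Sharpness in the dimension

**Theorem E.** We use a sum of exponential kernels with widely separated scales, a familiar example in model reduction. Let $\alpha_j=\Lambda^j$ for $1\le j\le k$, with $\Lambda$ large. On $\mathbb R$, take the row $A(x)=(\sqrt{\alpha_j}\,e^{-\alpha_jx})_j$ and the column $B(y)=(\sqrt{\alpha_j}\,e^{\alpha_jy})_j$.

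Put $E=\operatorname{diag}(e^{\alpha_jt})$ and $\Gamma_{ij}=\sqrt{\alpha_i\alpha_j}/(\alpha_i+\alpha_j)$. Then
$$\int_{-\infty}^tBB^*=E\Gamma E,\qquad\int_t^\infty A^*A=E^{-1}\Gamma E^{-1}.$$
Hence $M=\|\Gamma\|$, which tends to $\frac12$ as $\Lambda\to\infty$.

For $0\ne\psi\in C_c^\infty(\mathbb R)$, put $\varphi=\prod_j(\partial+\alpha_j)\psi$. Then $\int_{-\infty}^xB\varphi$ has compact support, and
$$K\varphi=\sum_j\alpha_j\prod_{i\ne j}(\partial+\alpha_i)\psi.$$
Taking $\psi(x)=\psi_0(\varepsilon x)$ and letting $\varepsilon\to0$ gives $\|K\varphi\|/\|\varphi\|\to k$. So in dimension $k$, the constant in Theorem E is at least $2k$.

**The constant $c$ in Theorem A.** Let $d=2k$, $J=\begin{pmatrix}0&-\mathbf 1\\ \mathbf 1&0\end{pmatrix}$ and $H=\operatorname{diag}(A^*A,BB^*)$, with $A$ and $B$ as above. For $w=(w_1,w_2)$,
$$|Jw|^2_{(s,t)}=\int_s^t|Aw_2|^2+\int_s^t|B^*w_1|^2\le M^2\big([w]^2_{(p,s)}+[w]^2_{(t,q)}\big).$$
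Thus $N(r)=0$ for $r\le1/M$.

The pair $f=(\int_{-\infty}^xB\varphi,\,0)$, $g=(0,\,B\varphi/|B|^2)$ belongs to $T_0$. It satisfies $\|f\|=\|K\varphi\|_{L^2}$ and $\|g\|=\|\varphi\|_{L^2}$. Using disjointly supported translates of $\psi$, we get $n(r)=\infty$ for all $r>1/k$. An estimate $n(r)\le C(N(cr)+1)$ therefore forces $c\ge k/M$. Letting $\Lambda\to\infty$ gives $c\ge d$.

**The constant $C$ in Theorem A.** Let a $2\times2$ Hamiltonian equal $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$ alternately on $L$ unit intervals, with the standard $J$. Its operator $G$ has finite rank, so $N_\infty=\sup_rN(r)$ is finite. An interval meeting three consecutive unit intervals has $\beta>0$. Hence $N_\infty\ge\lfloor L/3\rfloor$.

The direct sum of $k$ copies has the same $\beta$ and $k$ times the counting function $n$. Thus $kN_\infty\le C(N_\infty+1)$. Letting $L\to\infty$ gives $C\ge d/2$. ∎

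## 9. A sharp comparison in dimension two

Let $H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix}$ be real on $[0,\infty)$, with $\operatorname{tr}H=1$ and $h_1\in L^1$, and let $J$ be the standard symplectic matrix. Put $H_{\rm diag}=\operatorname{diag}(h_1,h_2)$. Remling and Scarbrough [14, Theorem 1.1] proved
$$\tfrac12\,e(H_{\rm diag})\le e(H)\le\tfrac2{3-\sqrt5}\,e(H_{\rm diag}).$$
They showed that $\frac12$ is optimal and conjectured that the optimal upper constant is $1$. I know of no published proof.

**Proposition F.** *We have $e(H)\le e(H_{\rm diag})$.*

*Proof.* By oscillation theory [14, §2], $e(H)$ is the supremum of those $t\ge0$ for which the solutions of
$$\theta'=\pm t\,(h_1\cos^2\theta+2h_3\sin\theta\cos\theta+h_2\sin^2\theta)$$
are bounded for both signs. These $t$ form an interval.

Let $0<t<e(H)$, and take solutions $\theta_\pm$ for the two signs. They are monotone and bounded. Their limits lie in $\pi\mathbb Z$, because $h_1\in L^1$ and $h_2\notin L^1$. Normalize both limits to $0$, so that $\theta_+\le0\le\theta_-$.

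If one of these solutions reaches $0$, then $h_1=h_3=0$ on a tail. There the diagonal equations coincide with the original ones, so their solutions are bounded.

Otherwise, $u=-\tan\theta_+$ and $v=\tan\theta_-$ are positive on a tail and satisfy
$$-u'=t(h_1-2h_3u+h_2u^2),\qquad-v'=t(h_1+2h_3v+h_2v^2).$$
For $\psi=\sqrt{uv}$, the terms containing $h_3$ cancel:
$$-\psi'=t\,\frac{u+v}{2\psi}\,(h_1+h_2\psi^2)\ge t\,(h_1+h_2\psi^2).$$
So $-\arctan\psi$ is a negative supersolution of the diagonal equation with sign $+$. By comparison, the solutions of that equation are bounded. The symmetry $\theta\mapsto-\theta$ handles the other sign.

In both cases $t\le e(H_{\rm diag})$. ∎

## References

1. M. Sh. Birman, M. Z. Solomyak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, *Mat. Sb.* 73 (1967).
2. V. Budyka, M. Malamud, Deficiency indices and discreteness property of block Jacobi matrices and Dirac operators with point interactions, arXiv:2012.15578.
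3. J. W. Calkin, Two-sided ideals and congruences in the ring of bounded operators in Hilbert space, *Ann. of Math.* 42 (1941).
4. A. Culiuc, S. Treil, The Carleson embedding theorem with matrix weights, *Int. Math. Res. Not.* (2019).
5. D. E. Edmunds, W. D. Evans, D. J. Harris, Approximation numbers of certain Volterra integral operators, *J. London Math. Soc.* 37 (1988).
6. K. Glover, All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds, *Internat. J. Control* 39 (1984).
7. I. S. Kac, Integral estimates for the distribution of the spectrum of a string, *Sibirsk. Mat. Zh.* 27 (1986).
8. I. S. Kac, M. G. Krein, Criteria for the discreteness of the spectrum of a singular string, *Izv. Vyssh. Uchebn. Zaved. Mat.* (1958), no. 2, 136–153.
9. M. Langer, J. Reiffenstein, H. Woracek, Eigenvalue distribution of canonical systems: trace class and sparse spectrum, arXiv:2412.20124.
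10. V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.
11. B. Muckenhoupt, Hardy's inequality with weights, *Studia Math.* 44 (1972).
12. J. Reiffenstein, Higher-order interlacing for matrix-valued meromorphic Herglotz functions, *J. Math. Anal. Appl.* (2022), 126260.
13. J. Reiffenstein, H. Woracek, Spectral properties of canonical systems: discreteness and distribution of eigenvalues, arXiv:2504.00182.
14. C. Remling, K. Scarbrough, The essential spectrum of canonical systems, arXiv:1908.02266.
15. R. Romanov, Order problem for canonical systems and a conjecture of Valent, *Trans. Amer. Math. Soc.* 369 (2017).
16. R. Romanov, H. Woracek, Canonical systems with discrete spectrum, *J. Funct. Anal.* 278 (2020); arXiv:1904.03662.
17. V. S. Rychkov, Splitting of Volterra integral operators with degenerate kernels, *Proc. Steklov Inst. Math.* 214 (1996); arXiv:2006.07574.
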